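\documentclass[reqno,12pt]{amsart}

\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{theo}{Theorem}
\newtheorem*{theoA}{Theorem A}
\newtheorem{propo}{Proposition}
\newtheorem{lemme}{Lemma}

\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\fC}{\mathfrak{C}}
\newcommand{\fF}{\mathfrak{F}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bff}{\mathbf{f}}
\newcommand{\bm}{\mathbf{m}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\one}{\mathbf{1}}

\title{A short proof of Delaygue's theorem on Ap\'ery-like numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Delaygue bounded from below the $p$-adic valuation of Ap\'ery-like multisums of
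factorial ratios in terms of the base $p$ digits of the index, and thus settled three
conjectures of Beukers. We give a short and self-contained proof of his theorem, by
allowing the multisums to be weighted by any function which preserves congruences
modulo powers of $p$. Neither Lucas congruences nor $p$-adic series expansions are
needed. The proof also gives more weights and a sharper exponent, under a weaker
hypothesis.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{From Kummer's theorem to Beukers' conjectures}

By Kummer's theorem on carries \cite{Kummer}, each base $p$ digit of $n$ which is at
least $p/2$ contributes a factor $p$ to $\binom{2n}{n}$. These digits are exactly the
$v$ for which the prime $p$ divides $\binom{2v}{v}$. Beukers predicted a similar
behaviour for the numbers
$$
A_1(n):=\sum_{k=0}^n\binom{n}{k}^2\binom{n+k}{k}^2\quad\textup{and}\quad
A_2(n):=\sum_{k=0}^n\binom{n}{k}^2\binom{n+k}{k}
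$$
of Ap\'ery \cite{Apery}. His conjectures (see \cite[Conjectures A--C]{Delaygue}) assert
that $A_1(n)$ receives a factor $5$ from each digit $1$ or $3$ of $n$ in base $5$, and a
factor $11$ from each digit $5$ in base $11$, and that, if $p\equiv 3\bmod 4$, then
$A_2(n)$ receives a factor $p$ from each digit $(p-1)/2$ in base $p$.

Delaygue \cite{Delaygue} deduced these conjectures from a general result on multisums
of factorial ratios, recalled below as Theorem~A. The purpose of this article is to
give a simpler proof of that result. Congruences modulo prime powers for such
sequences have since been studied further (see for instance \cite{BeukersSchemes},
\cite{Gorodetsky}, \cite{Pineda}, \cite{Straub}), but we know of no proof of Theorem~A
other than the original one.

\subsection{Notations}

Apart from $\fC_p^d$, the notions of this section come from \cite{Delaygue}
(\footnote{Statement numbers in \cite{Delaygue}, and our description of its proofs,
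refer to the arXiv text.}). We fix a prime $p$ and a positive integer $d$, and
$\N$ contains $0$. Vectors in $\N^d$ are compared, and reduced modulo an integer,
coordinate by coordinate. We write $\bm\cdot\bn$ for the scalar product, $|\bn|$ for
the sum of the coordinates of $\bn$, $\one_1,\dots,\one_d$ for the standard basis and
$\one$ for $(1,\dots,1)$.
\medskip

Let $e=(\be_1,\dots,\be_u)$ and $f=(\bff_1,\dots,\bff_w)$ be tuples of vectors in
$\N^d$, with sums $|e|$ and $|f|$ in $\N^d$. For a function $g:\N^d\to\Z_p$, called a
\textit{weight}, we put
$$
\cQ_{e,f}(\bn):=\frac{\prod_{i=1}^u(\be_i\cdot\bn)!}{\prod_{i=1}^w(\bff_i\cdot\bn)!}
\quad\textup{and}\quad
\fS_{e,f}^g(n):=\sum_{\bn\in\N^d,\,|\bn|=n}\cQ_{e,f}(\bn)g(\bn),
$$
and we omit the superscript when $g=1$. The tuple $e$ is \textit{$r$-admissible} if,
for each $k$ in $\{1,\dots,d\}$, at least $r$ indices $i$ satisfy $\be_i\geq\one$ or
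$\be_i\geq d\one_k$.
\medskip

Two classes of weights will occur. The class $\fF_p^d$ consists of the weights which,
on each box $\{0,\dots,K\}^d$, are pointwise limits of polynomials with coefficients
in $\Z_p$. The class $\fC_p^d$ consists of the \textit{congruence preserving} (or
$1$-Lipschitz) weights, that is, those for which
$$
\bm\equiv\bn\mod p^s\quad\Longrightarrow\quad g(\bm)\equiv g(\bn)\mod p^s\Z_p
\qquad(s\geq1).
$$
Clearly $\fC_p^d$ is a $\Z_p$-algebra containing the polynomials with coefficients in
$\Z_p$. Any two vectors lie in a common box and $p^s\Z_p$ is closed, so that
$\fF_p^d\subset\fC_p^d$.
\medskip

Let $A$ be a $\Z_p$-valued sequence with $A(0)=1$. We write $\cZ_p(A)$ for the set of
digits $v\in\{0,\dots,p-1\}$ with $A(v)\in p\Z_p$, and $\alpha_p(A,n)$, or simply
$\alpha(n)$, for the number of base $p$ digits of $n$ which lie in $\cZ_p(A)$. The
digit $0$ is never counted, and we have
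\begin{equation}\label{additive}
\alpha(v+mp)=\alpha(v)+\alpha(m)\quad\textup{and}\quad\alpha(v)\in\{0,1\}
\qquad(0\leq v<p,\ m\in\N).
\end{equation}

Lastly, let $\theta:=z\frac{d}{dz}$ and let $\mathcal{L}=\sum_{k\geq0}z^kP_k(\theta)$
be a finite sum, with $P_k\in\Z_p[X]$ and $P_0(\Z_p^\times)\subset\Z_p^\times$. Such an
operator is
\begin{itemize}
\item of \textit{type I} if $\prod_{i=1}^{k-1}(X+i)^2$ divides $P_k$ in $\Z_p[X]$ for
every $k\geq2$;
\item of \textit{type II} if $X+1$ divides $P_2$ in $\Z_p[X]$ and $P_k=0$ for every
$k\geq3$.
\end{itemize}
We say that $A$ satisfies \textit{Condition $(R)$} if $\sum_{n\geq0}A(n)z^n$ is
annihilated by an operator of type~I, or if it is annihilated by an operator of
type~II and $p-1\in\cZ_p(A)$.

\subsection{Main result}

From now on, we assume that
\begin{equation}\label{standing}
|e|=|f|\quad\textup{and}\quad\bff_1,\dots,\bff_w\in\{\one_1,\dots,\one_d\}.
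\end{equation}
Then $\cQ_{e,f}(\bn)$ is a product of $u$ multinomial coefficients. Hence $\fS_{e,f}$
is a sequence of integers, and $\fS_{e,f}(0)=1$. Delaygue's theorem reads as follows.

\begin{theoA}[Delaygue, {\cite[Theorem 1]{Delaygue}}]
Suppose that $e$ and $f$ are disjoint and satisfy \eqref{standing}, that $e$ is
$2$-admissible, and that $A:=\fS_{e,f}$ satisfies Condition $(R)$. Then
$A(n)\in p^{\alpha_p(A,n)}\Z$ and $\fS_{e,f}^g(n)\in p^{\alpha_p(A,n)-1}\Z_p$ whenever
$n\in\N$ and $g\in\fF_p^d$.
\end{theoA}

We shall prove a stronger statement, which is better suited to induction.

\begin{theo}\label{main}
Suppose that $e$ and $f$ satisfy \eqref{standing}, that $e$ is $1$-admissible, and
that $A:=\fS_{e,f}$ satisfies Condition $(R)$. Then, whenever $n\in\N$ and
$g\in\fC_p^d$, we have
$$
A(n)\in p^{\alpha_p(A,n)}\Z\quad\textup{and}\quad
\fS_{e,f}^g(n)\in p^{\alpha_p(A,\lfloor n/p\rfloor)}\Z_p.
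$$
\end{theo}

Theorem \ref{main} contains Theorem~A, because a $2$-admissible tuple is
$1$-admissible, $\fF_p^d\subset\fC_p^d$, and
$\alpha(\lfloor n/p\rfloor)\geq\alpha(n)-1$ by \eqref{additive}.

\subsection{Auxiliary results}

Theorem \ref{main} follows in a few lines from two propositions. The first one removes
the last digit of the index, at the cost of changing the weight.

\begin{propo}\label{descent}
Suppose that $e$ and $f$ satisfy \eqref{standing} and that $e$ is $1$-admissible. Let
$g\in\fC_p^d$, $v\in\{0,\dots,p-1\}$ and $m\in\N$. Then there are $c\in\Z_p$ and
$g_0,\dots,g_m\in\fC_p^d$ such that
\begin{equation}\label{eq descent}
\fS_{e,f}^g(v+mp)=c\,\fS_{e,f}(m)+p\,\fS_{e,f}^{g_0}(m)
+\sum_{j=1}^mp^j\,\fS_{e,f}^{g_j}(m-j).
\end{equation}
\end{propo}

The second one passes from a multiple of $p$ to the next $p-1$ indices.

\begin{propo}\label{block}
Let $A$ be a $\Z_p$-valued sequence with $A(0)=1$ which satisfies Condition $(R)$. Let
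$m\in\N$ be such that $A(t)\in p^{\alpha(t)}\Z_p$ for $0\leq t\leq mp$. Then
$$
A(v+mp)\equiv A(v)A(mp)\mod p^{\alpha(m)+1}\Z_p\qquad(0\leq v<p).
$$
\end{propo}

The plan of estimating $\fS_{e,f}$ together with its weighted versions, and of gaining
the last factor $p$ from the differential operator, is due to Delaygue. Identity
\eqref{eq descent} is a variant of Condition $(a)$ in
\cite[Proposition 1]{Delaygue}, and Proposition \ref{block} is a streamlined form of
\cite[Lemma 1]{Delaygue}. For $A_1$, a comparison between the indices $v$ and $v+mp$
modulo $p^2$ already appears in Gessel's work \cite{Gessel}.

Our proof differs from the original one in two ways. The main one is the choice of
weights. To remain inside $\fF_p^d$, Delaygue has to approximate quotients of $p$-adic
Gamma functions by polynomials with coefficients in $\Z_p$. This occupies
\cite[Sections 4.1 and 4.2]{Delaygue} and involves the Newton--Girard formulas,
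Faulhaber's formula and the von Staudt--Clausen theorem. To remain inside $\fC_p^d$,
one only needs the obvious congruence \eqref{period} below. That congruence is
classical: it underlies Morita's Gamma function \cite{Morita} and Dwork's congruences
\cite{Dwork}, and Lipschitz functions are used for congruences of Dwork's type in
\cite{Wang}. Secondly, we argue by induction on the index rather than on the exponent
of $p$. Thus the nested inductions of \cite[Section 3.3]{Delaygue} disappear, and so
does the $p$-Lucas property which starts them, along with the results used to
establish it (\cite[Proposition 2 and Theorem 3]{Delaygue}). The proofs below do not
rely on any outside result.

\subsection{Application of Theorem \ref{main}}

The sequences $A_1$ and $A_2$ are the multisums attached to $e=\big((2,1),(2,1)\big)$
and $e=\big((2,1),(1,1)\big)$, the tuple $f$ being determined, up to order, by
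\eqref{standing}. Ap\'ery's recurrences \cite{Apery} correspond to the operators
$$
\theta^3-z(2\theta+1)(17\theta^2+17\theta+5)+z^2(\theta+1)^3\quad\textup{and}\quad
\theta^2-z(11\theta^2+11\theta+3)-z^2(\theta+1)^2,
$$
which are of type I. Now $5$ divides $A_1(1)=5$ and $A_1(3)=1445$, $11$ divides
$A_1(5)=819005$, and $p$ divides $A_2\big((p-1)/2\big)$ if $p\equiv3\bmod 4$, by
\cite{Stienstra}. So we recover Beukers' conjectures.

Here is an example outside the scope of Theorem~A. The tuple
$e=\big((1,1),(2,0)\big)$ is $1$-admissible but not $2$-admissible, and it gives
$A(n)=\sum_{k=0}^n\binom{n}{k}\binom{2k}{k}$. The generating series
$(1-6z+5z^2)^{-1/2}$ is annihilated by $\theta-z(6\theta+3)+5z^2(\theta+1)$, which is
of type~II. The sequence begins with $1,3,11,45,195$, so that $\cZ_5(A)=\{3,4\}$ and
Theorem \ref{main} applies with $p=5$.

\subsection{Structure of the article}

Propositions \ref{descent} and \ref{block} are proved, independently of each other, in
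Sections \ref{section descent} and \ref{section block}. They are combined in Section
\ref{section main}.

\section{Proof of Proposition \ref{descent}}\label{section descent}

We write $\cQ$, $\fS$ and $\fC$ for $\cQ_{e,f}$, $\fS_{e,f}$ and $\fC_p^d$. Observe
first that, for $G\in\fC$ and $\ba\in\N^d$,
\begin{equation}\label{zoom}
\textup{the function }\ \bm\mapsto G(\ba+\bm p)\ \textup{ belongs to }\ \Z_p+p\fC.
\end{equation}
Indeed, the function $\bm\mapsto\big(G(\ba+\bm p)-G(\ba)\big)/p$ takes its values in
$\Z_p$, and it lies in $\fC$ because $\bm\equiv\bm'\bmod p^s$ implies
$\ba+\bm p\equiv\ba+\bm'p\bmod p^{s+1}$.
\medskip

For $N\in\N$, let $F(N)$ be the product of the integers in $\{1,\dots,N\}$ which are
coprime to $p$, and put
$$
U(\bn):=\frac{\prod_{i=1}^uF(\be_i\cdot\bn)}{\prod_{i=1}^wF(\bff_i\cdot\bn)}
\in\Z_p^\times.
$$
Let $s\geq1$. Subtracting $p^s$ from each factor of $F(N+p^s)$ larger than $p^s$, we
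get
\begin{equation}\label{period}
F(N+p^s)\equiv F(p^s)F(N)\mod p^s.
\end{equation}
Since $|e|=|f|$, adding $\one_kp^s$ to $\bn$ therefore multiplies the numerator and the
denominator of $U(\bn)$, modulo $p^s$, by the same power of the unit $F(p^s)$. This
holds for every $k$, so that $U\in\fC$.
\medskip

Let $\ba\in\{0,\dots,p-1\}^d$, $\bm\in\N^d$ and $\bn:=\ba+\bm p$, and put
$c_i:=\lfloor\be_i\cdot\ba/p\rfloor$. We have
$\lfloor\be_i\cdot\bn/p\rfloor=\be_i\cdot\bm+c_i$ and, by \eqref{standing},
$\lfloor\bff_i\cdot\bn/p\rfloor=\bff_i\cdot\bm$. We apply the identity
$N!=F(N)\,p^{\lfloor N/p\rfloor}\lfloor N/p\rfloor!$ to each factorial in $\cQ(\bn)$.
Since $|e|=|f|$, this gives $\cQ(\bn)g(\bn)=\cQ(\bm)h_{\ba}(\bm)$, where
$$
h_{\ba}(\bm):=p^{c_1+\cdots+c_u}\,(gU)(\ba+\bm p)
\prod_{i=1}^u\prod_{\ell=1}^{c_i}(\be_i\cdot\bm+\ell).
$$
We claim that
\begin{equation}\label{two facts}
h_{\ba}\in\Z_p+p\fC\quad\textup{and}\quad h_{\ba}\in p^{\lfloor|\ba|/p\rfloor}\fC.
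\end{equation}
By \eqref{zoom} with $G=gU$, we have $h_{\ba}\in p^{c_1+\cdots+c_u}\fC$. This proves
the first claim unless all the $c_i$ vanish, and in that case the claim is
\eqref{zoom} itself. For the second one, let $a_k$ be a largest coordinate of $\ba$,
so that $da_k\geq|\ba|$. Some $\be_i$ satisfies $\be_i\geq\one$ or $\be_i\geq d\one_k$.
In both cases $\be_i\cdot\ba\geq|\ba|$, whence $c_i\geq\lfloor|\ba|/p\rfloor$.
\medskip

Finally, $|\ba+\bm p|=v+mp$ means that $|\ba|=v+jp$ and $|\bm|=m-j$ for some $j$ in
$\{0,\dots,m\}$. Hence
$$
\fS^g(v+mp)=\sum_{j=0}^m\fS^{H_j}(m-j),\quad\textup{where}\quad
H_j:=\sum_{\substack{\ba\in\{0,\dots,p-1\}^d\\|\ba|=v+jp}}h_{\ba}.
$$
By \eqref{two facts}, we can write $H_0=c+pg_0$, and $H_j=p^jg_j$ for $j\geq1$, with
$c\in\Z_p$ and $g_0,\dots,g_m\in\fC$. This is \eqref{eq descent}.
\hfill$\square$

\section{Proof of Proposition \ref{block}}\label{section block}

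We begin with the effect of a subtraction on $\alpha=\alpha_p(A,\cdot)$, where $A$ is
any $\Z_p$-valued sequence with $A(0)=1$.

\begin{lemme}\label{digits}
If $1\leq j\leq m$, then
$\alpha(m-j)\geq\alpha\big(\lfloor(m-j)/p\rfloor\big)\geq\alpha(m)-j$.
\end{lemme}

\begin{proof}
The first inequality follows from \eqref{additive}. Consider the lowest nonzero digit
of $m$. The digits below it are zeros and are not counted, while those above it all
survive in $\lfloor(m-1)/p\rfloor$. This settles the case $j=1$. Using this case $j-1$
times, we get $\alpha(m-j+1)\geq\alpha(m)-j+1$, and we conclude by applying it to
$m-j+1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{block}]
The operator given by Condition $(R)$ yields the relations
\begin{equation}\label{rec}
\sum_{k=0}^NP_k(N-k)A(N-k)=0\qquad(N\in\N).
\end{equation}
Put $r:=\alpha(m)$, so that $A(mp)\in p^r\Z_p$. All congruences in this proof are
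modulo $p^{r+1}\Z_p$. We use induction on $v$, the case $v=0$ being trivial. Let
$1\leq v<p$ and $n:=v+mp$.

Let us show that the terms of \eqref{rec} with $N=n$ and $v<k\leq n$ are congruent to
$0$. Put $t:=n-k$. Since $0\leq t<mp$, we have $\lfloor t/p\rfloor=m-j$ with
$1\leq j\leq m$.
\begin{itemize}
\item For type I, we have $t+k-1=n-1\geq mp$, so that $t+1,\dots,t+k-1$ include the
$j$ multiples $(m-j+1)p,\dots,mp$ of $p$. Hence $P_k(t)\in p^{2j}\Z_p$. By Lemma
\ref{digits}, $\alpha(t)\geq\alpha(m-j)\geq r-j$. Thus $P_k(t)A(t)\in p^{r+j}\Z_p$.
\item For type II, $P_k$ is zero unless $k=2$, in which case $v=1$ and
$t=(p-1)+(m-1)p$. Then $P_2(t)\in(t+1)\Z_p\subset p\Z_p$. Since $p-1\in\cZ_p(A)$, Lemma
\ref{digits} gives $\alpha(t)=1+\alpha(m-1)\geq r$. Thus $P_2(t)A(t)\in p^{r+1}\Z_p$.
\end{itemize}

For $1\leq k\leq v$, the induction hypothesis gives $A(n-k)\equiv A(v-k)A(mp)$.
Therefore \eqref{rec} with $N=n$ becomes
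\begin{align*}
P_0(n)\big(A(v)A(mp)-A(n)\big)&\equiv A(mp)\sum_{k=0}^vP_k(n-k)A(v-k)\\
&\equiv A(mp)\sum_{k=0}^vP_k(v-k)A(v-k)=0.
\end{align*}
Here the second congruence holds because $p$ divides $n-v$ and $p^r$ divides $A(mp)$,
and the last equality is \eqref{rec} with $N=v$. As $p$ does not divide $n$, $P_0(n)$
is a unit, and $A(n)\equiv A(v)A(mp)$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{section main}

We prove both assertions, for all $g$ in $\fC_p^d$ at once, by induction on $n$. Since
$A(n)$ is an integer, we may work in $\Z_p$. There is nothing to prove for $n=0$. Let
$n\geq1$ and write $n=v+mp$ with $0\leq v<p$, so that $m<n$.

By the induction hypothesis, the terms on the right-hand side of \eqref{eq descent}
have $p$-adic valuations at least
$$
\alpha(m),\qquad 1+\alpha\big(\lfloor m/p\rfloor\big)\qquad\textup{and}\qquad
j+\alpha\big(\lfloor(m-j)/p\rfloor\big)\quad(1\leq j\leq m)
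$$
respectively. By \eqref{additive} and Lemma \ref{digits}, each of these numbers is at
least $\alpha(m)$. Hence $\fS_{e,f}^g(n)\in p^{\alpha(m)}\Z_p$, which is the second
assertion.

If $v=0$, then $\alpha(n)=\alpha(m)$, and the first assertion is the case $g=1$ of the
second. If $v\geq1$, then $mp<n$, so that Proposition \ref{block} applies and gives
$$
A(n)\in A(v)A(mp)+p^{\alpha(m)+1}\Z_p.
$$
We have $A(v)\in p^{\alpha(v)}\Z_p$ by the definition of $\alpha$, and
$A(mp)\in p^{\alpha(m)}\Z_p$ by the induction hypothesis. Since
$\alpha(n)=\alpha(v)+\alpha(m)\leq\alpha(m)+1$, we conclude that
$A(n)\in p^{\alpha(n)}\Z_p$.
\hfill$\square$

\begin{thebibliography}{99}

\bibitem{Apery} R. Ap\'ery, \textit{Irrationalit\'e de $\zeta(2)$ et $\zeta(3)$},
Ast\'erisque \textbf{61} (1979), 11--13.

\bibitem{BeukersSchemes} F. Beukers, \textit{$p$-Linear schemes for sequences modulo
$p^r$}, arXiv:2211.15240.

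\bibitem{Delaygue} \'E. Delaygue, \textit{Arithmetic properties of Ap\'ery-like
numbers}, Compos. Math. \textbf{154} (2018), 249--274; arXiv:1310.4131.

\bibitem{Dwork} B. Dwork, \textit{$p$-adic cycles}, Publ. Math. IH\'ES \textbf{37}
(1969), 27--115.

\bibitem{Gessel} I. Gessel, \textit{Some congruences for Ap\'ery numbers}, J. Number
Theory \textbf{14} (1982), 362--368.

\bibitem{Gorodetsky} O. Gorodetsky, \textit{New representations for all sporadic
Ap\'ery-like sequences, with applications to congruences}, Exp. Math. \textbf{32}
(2023), 641--656.

\bibitem{Kummer} E. E. Kummer, \textit{\"Uber die Erg\"anzungss\"atze zu den
allgemeinen Reciprocit\"atsgesetzen}, J. Reine Angew. Math. \textbf{44} (1852),
93--146.

\bibitem{Morita} Y. Morita, \textit{A $p$-adic analogue of the $\Gamma$-function},
J. Fac. Sci. Univ. Tokyo Sect. IA Math. \textbf{22} (1975), 255--266.

\bibitem{Pineda} S. Pineda Montoya, \textit{Higher Gessel--Lucas congruences and
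logarithmic columns for the fifteen sporadic Ap\'ery-like sequences},
arXiv:2612.16252.

\bibitem{Stienstra} J. Stienstra and F. Beukers, \textit{On the Picard--Fuchs equation
and the formal Brauer group of certain elliptic $K3$-surfaces}, Math. Ann.
\textbf{271} (1985), 269--304.

\bibitem{Straub} A. Straub, \textit{Gessel--Lucas congruences for sporadic sequences},
arXiv:2301.12248.

\bibitem{Wang} C.-H. Wang, \textit{Congruence relations for $p$-adic hypergeometric
functions $\widehat{\mathcal{F}}_{a,\dots,a}^{(\sigma)}(t)$ and its transformation
formula}, arXiv:2001.08117.

\end{thebibliography}

\end{document}
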